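\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\ghdim}{gh.dim.}
\DeclareMathOperator{\rgldim}{r.gl.dim.}
\DeclareMathOperator{\gldim}{gl.dim.}
\DeclareMathOperator{\pdim}{proj.dim.}
\DeclareMathOperator{\Sq}{Sq}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\tmf}{\mathit{tmf}}

\begin{document}

\title{The global dimension of real $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hovey and Lockridge proved that, at the prime $2$, the global dimension of
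$KO$ is $2$ or $3$ and that of $ko$ is $4$ or $5$. We prove that the values
are $2$ and $4$, both integrally and at $2$, and that the ghost dimensions are
the same. The result for $ko$ comes from a general bound for connective
$S$-algebras. This bound also shows that $\tmf$ has global dimension exactly
$8$ at the prime $3$. At the prime $2$ we show that the global dimension of
$\tmf$ lies between $10$ and $15$.
\end{abstract}

\maketitle

\section*{Introduction}

A map of modules over an $S$-algebra $E$ is a ghost if it is zero on homotopy
groups. Building on work of Christensen~\cite{christensen}, Hovey and
Lockridge~\cite{HL} study the global dimension of $E$, which is the greatest
length of a nonzero composite of ghosts, and the ghost dimension, for which the
composite must start at a compact module. These numbers can be finite even when
the ring $E_*$ has infinite global dimension, and real $K$-theory is the first
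important example.

Working at the prime $2$, Hovey and Lockridge showed in the 2010 version
of~\cite{HL} that $1\leq\gldim KO\leq 3$ and $4\leq\gldim ko\leq 5$. The
published version raises the lower bound for $KO$ to $2$. Their upper bounds
come from the united $K$-theory of Bousfield~\cite{bousfield} and its
connective form, due to Wolbert~\cite{wolbert}. We know of no later improvement.
They also prove, by descent along a finite complex, that $\tmf$ has finite
global dimension at $3$. Their argument gives finiteness at $2$ as well, once
one has the equivalence $\tmf\wedge DA(1)\simeq\tmf_1(3)$ of~\cite{mathew}.

In this paper we settle both $K$-theory cases. We prove that
\[
\ghdim KO=\gldim KO=2 \qquad\text{and}\qquad \ghdim ko=\gldim ko=4,
\]
with coefficients in any subring of $\Q$ in which $2$ is not a unit
(Theorems~\ref{thm-KO} and~\ref{thm-ko}). By~\cite[Proposition~1.4]{HL}, this
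says that the $E_\infty$-terms of all universal coefficient and K\"unneth
spectral sequences vanish above filtration $2$ over $KO$ and above filtration
$4$ over $ko$, and that neither bound can be lowered. We also prove that
\[
\ghdim\tmf_{(3)}=\gldim\tmf_{(3)}=8
\]
(Theorem~\ref{thm-tmf3}). For $\tmf_{(2)}$ we do not obtain the exact value. We
show that both dimensions lie between $10$ and $15$ (Theorem~\ref{thm-tmf2}).

Section~\ref{sec-dim} fixes notation. Section~\ref{sec-KO} treats $KO$. Like
Hovey and Lockridge, we start from Bousfield's idea of resolving a module by
$KO$, $K$ and self-conjugate $K$-theory. We arrange that the relations involve
only $K$. The obstruction to the vanishing of a composite of three ghosts then
becomes an extension problem for vector spaces over the graded field
$\F_2[u^{\pm1}]$, and so it disappears.

The connective case needs a different method, which does not use united
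$K$-theory. In Section~\ref{sec-conn} we show that suitable cell structures on
Eilenberg--MacLane modules can be assembled, along the Whitehead tower, into a
cell structure with the same number of layers on an arbitrary module.
Section~\ref{sec-ex} applies this to $ko$ and $\tmf$. The lower bounds there
come from regarding cohomology operations as ghosts, an idea of Christensen that
was applied to $ko$ in~\cite{HL}.

\section{Homological dimensions}\label{sec-dim}

This section collects the definitions and two elementary facts. Numbered
references to~\cite{HL} are to the 2010 version.

Let $E$ be an $S$-algebra~\cite{EKMM}. We write $\cat{D}(E)$ for the homotopy
category of the stable $\infty$-category of right $E$-modules. We write $[X,Y]$
for its morphism groups, and put $[X,Y]_n=[\Sigma^nX,Y]$. A module is
\textbf{free} if it is a coproduct of suspensions of $E$, and
\textbf{projective} if it is a retract of a free module. The
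\textbf{projective dimension} $\pdim X$ is the least $n$ for which all
composites of $n+1$ ghosts starting at $X$ vanish. This agrees with the
definition by cell structures~\cite[Proposition~1.4]{HL}. Then
\[
\ghdim E=\sup_{X\text{ compact}}\pdim X\ \leq\ \rgldim E=\sup_X\pdim X .
\]
For commutative $E$ we write $\gldim E$ for $\rgldim E$. Ghosts form an ideal,
so if $\pdim X\leq n$, then any map out of $X$ becomes zero when it is followed
by $n+1$ ghosts.

\begin{lemma}\label{lem-basic}
Let $E$ be an $S$-algebra.
\begin{enumerate}
\item If $X\to Y\to Z\to\Sigma X$ is exact, then
$\pdim Y\leq\pdim X+\pdim Z+1$.
\item Suppose $F'\to P\to F''\to\Sigma F'$ is exact, with $F'$ and $F''$ free.
Then there is an exact triangle $F\to P\xrightarrow{j}\bar P\to\Sigma F$ in
which $F$ is free, $j$ is a ghost, and $\pdim\bar P\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(1) is the usual ghost lemma; compare~\cite[Theorem~3.5]{christensen}. A
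composite of $\pdim X+1$ ghosts out of $Y$ vanishes on $X$, so it factors
through $Z$, and $\pdim Z+1$ further ghosts annihilate it.

For~(2), choose a map $F'''\to P$ from a free module that is onto on homotopy,
and let $F=F'\vee F'''$. Then $j$ is a ghost. The octahedral axiom identifies
$\bar P$ with the cofiber of $F'''\to F''$, so~(1) applies.
\end{proof}

\section{Periodic real $K$-theory}\label{sec-KO}

Our goal in this section is the following theorem. Fix a subring
$\Lambda\subset\Q$ in which $2$ is not a unit, and let $KO$ and $K$ denote real
and complex periodic $K$-theory with coefficients in $\Lambda$.

\begin{theorem}\label{thm-KO}
We have $\ghdim KO=\gldim KO=2$.
\end{theorem}

Recall that $K_*=\Lambda[u^{\pm1}]$ with $|u|=2$, and that
\[
KO_*=\Lambda[\eta,\alpha,\beta^{\pm1}]/(2\eta,\eta^3,\eta\alpha,\alpha^2-4\beta),
\qquad |\eta|=1,\quad|\alpha|=4,\quad|\beta|=8 .
\]
Wood's theorem $KO\wedge C(\eta)\simeq K$
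(see~\cite[Section~5.3]{rognes}) gives the first of the following exact
triangles in $\cat{D}(KO)$, in which $c$ is the unit. The second triangle defines
$T$, which is self-conjugate $K$-theory.
\begin{gather}
\Sigma KO\xrightarrow{\eta}KO\xrightarrow{c}K\xrightarrow{r}\Sigma^2KO,
\label{eq-K}\\
\Sigma^2KO\xrightarrow{\eta^2}KO\xrightarrow{\varepsilon}T\xrightarrow{q}
\Sigma^3KO.\label{eq-T}
\end{gather}
In particular $K$ has projective dimension at most $1$.

Let $\Gamma=[K,K]_*$. This graded ring contains $K_*$, acting by
multiplication, and the element $\partial=cr$ of degree $-2$. The map
$r_*\colon\pi_2K\to\pi_0KO$ has image $2\Lambda$, so we can normalize $u$ so that
$\partial$ sends $u\in\pi_2K$ to $2$.

\begin{lemma}\label{lem-Gamma}
The ring $\Gamma$ is a free left $K_*$-module on $1$ and $\partial$, and
\[
\partial^2=0,\qquad \partial u+u\partial=2 .
\]
Consequently $u^2$ is central, $\Gamma/(\partial)=\F_2[u^{\pm1}]$, and $\Gamma_0$
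is the group ring $\Lambda[C_2]$ on the involution $\psi=1-u\partial$.
\end{lemma}

\begin{proof}
Apply $[-,K]_*$ to~\eqref{eq-K}. Since $\eta$ acts as zero on $K_*$, we obtain
the stated basis. Since $rc=0$, we have $\partial^2=0$ and $\partial c=0$. Write
$\partial u=a+bu\partial$ with $a,b\in\Lambda$. Evaluation on $1\in\pi_0K$ gives
$a=2$. Then
\[
0=\partial^2u=2\partial+b(2+bu\partial)\partial=(2+2b)\partial,
\]
so $b=-1$. The other assertions follow from these relations.
\end{proof}

For a $KO$-module $X$, let $\Phi X=[K,X]_*$. This is a graded right
$\Gamma$-module, and $\Phi$ preserves coproducts. We write $h(X)$ for the
homology of $\Phi X$ with respect to $\partial$. It is a module over
$\Lambda[u^{\pm2}]$.

The dual of $C(\eta)$ is $\Sigma^{-2}C(\eta)$, so $\Phi KO\cong\pi_{*+2}K$ is
$\Lambda$-free and concentrated in even degrees. Thus $\eta$ acts as zero on it.
Applying $\Phi$ to~\eqref{eq-K} shows that $\Phi KO$ is generated by $r$ as a
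$\Gamma$-module. Applying $\Phi$ to~\eqref{eq-T} gives an exact sequence
\begin{equation}\label{eq-PhiT}
0\to\Phi KO\xrightarrow{\Phi\varepsilon}\Phi T\xrightarrow{\Phi q}
\Phi(\Sigma^3KO)\to0 .
\end{equation}
So $\Phi KO$, $\Phi K$ and $\Phi T$ are $\Lambda$-free in each degree.

\begin{lemma}\label{lem-proj}
Suppose that $\Phi Q$ is $\Lambda$-free in each degree and that $h(Q)=0$. Then
$Q$ is a retract of a coproduct of suspensions of $K$, and
$[Q,Y]\cong\Hom_\Gamma(\Phi Q,\Phi Y)$ for every $Y$.
\end{lemma}

\begin{proof}
We first show that $\Phi Q$ is projective. The ring $\Gamma$ is even and has a
unit of degree $2$, so it is enough to show that each homogeneous piece $N$ of
$\Phi Q$ is projective over $\Gamma_0=\Lambda[C_2]$. We use the standard argument
from~\cite[Section~VI.8]{brown}.

Since $\Phi Q$ is torsion-free and $\partial$-acyclic, $(\Phi Q)/2$ is also
$\partial$-acyclic. Modulo $2$, the unit $u$ is central and $1+\psi=u\partial$.
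Hence the kernel of $1+\psi$ on $N/2$ equals its image, and $N/2$ is free over
$\F_2[C_2]$. Let $N'$ be the kernel of a surjection onto $N$ from a free
$\Lambda[C_2]$-module, and let $L=\Hom_\Lambda(N,N')$. Then $L$ is torsion-free,
and $L/2=\Hom(N/2,N'/2)$ is coinduced. So multiplication by $2$ is onto on
$H^1(C_2;L)=\Ext^1_{\Lambda[C_2]}(N,N')$. This group is also killed by $2$, so it
vanishes and $N$ is projective.

The formula $[W,Y]\cong\Hom_\Gamma(\Phi W,\Phi Y)$ holds when $W$ is a coproduct
of suspensions of $K$, and hence when $W$ is a retract of one. Idempotents split
in $\cat{D}(KO)$, so there is such a retract $W$ with $\Phi W\cong\Phi Q$. This
isomorphism is induced by a map $W\to Q$, whose cofiber $C$ has $\Phi C=0$.
By~\eqref{eq-K}, $\eta$ acts invertibly on $\pi_*C$. Since $\eta^3=0$, we get
$C=0$.
\end{proof}

The next proposition is a variant of Bousfield's resolutions of length
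one~\cite{bousfield}. We give a full proof, because we need to know that neither
$KO$ nor $T$ occurs in $Q$.

\begin{proposition}\label{prop-res}
Every $KO$-module $X$ fits into an exact triangle
\[
Q\xrightarrow{f}P\to X\xrightarrow{\delta}\Sigma Q
\]
in which $P$ is a coproduct of suspensions of $KO$, $T$ and $K$, and $Q$
satisfies the hypotheses of Lemma~\ref{lem-proj}.
\end{proposition}

\begin{proof}
Let $V(X)=\eta\pi_*X$. This is killed by $2$ and by $\eta^2$. Let $A(X)$ be its
homology with respect to $\eta$. Consider the exact sequence
\[
\pi_*X\xrightarrow{\eta}\pi_*X\xrightarrow{r^*}\Phi X\xrightarrow{c^*}\pi_*X
\xrightarrow{\eta}\pi_*X ,
\]
in which $r^*c^*$ is the action of $\partial$. The map $c^*$ sends the
$\partial$-cycles onto $\ker\eta\cap\eta\pi_*X$, with kernel $r^*\pi_*X$. The
$\partial$-boundaries are $r^*(\ker\eta)$. Multiplication by $\eta$ identifies
$\pi_*X/(\eta\pi_*X+\ker\eta)$ with $V(X)/\eta V(X)$. We therefore have a natural
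exact sequence
\begin{equation}\label{eq-h}
0\to V(X)/\eta V(X)\to h(X)\to\ker\bigl(\eta|_{V(X)}\bigr)\to0 ,
\end{equation}
whose two maps have degrees $-3$ and $0$. In particular, $A(X)$ is a subgroup of
$V(X)/\eta V(X)$, and so of $h(X)$.

We compute these groups for our three modules. We have $V(K)=0$. We have
$A(KO)=0$, and $\eta V(KO)$ is free over $\F_2[\beta^{\pm1}]$ on $\eta^2$. For
$T$, the triangle~\eqref{eq-T} shows that $\pi_nT$ is $\Lambda$ for
$n\equiv0,3,7$, is $\Z/2$ for $n\equiv1,5$, and is zero for $n\equiv2,6$ modulo
$8$, and it gives an exact sequence
\[
0\to\pi_4KO\to\pi_4T\xrightarrow{q}\pi_1KO\to0 .
\]
The generator of $\pi_1T$ is $\eta\varepsilon$. The generator of $\pi_5T$ maps
under $q$ to $\eta^2$, so it is $\eta$ times a class in $\pi_4T$ lifting $\eta$.
Finally $q\pi_3T=2\Lambda$, so $\eta\pi_3T$ lies in the torsion-free group
$\pi_4KO$ and is zero. Thus $V(T)$ is $\F_2$ in each degree congruent to $1$
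modulo $4$, and is zero otherwise. It follows that $\eta V(T)=0$ and $A(T)=V(T)$.
By~\eqref{eq-h}, $A(T)$ is exactly the even part of $h(T)$. It is therefore
stable under $u^{\pm2}$, and it is free over $\F_2[u^{\pm2}]$ on the class of
$\eta\varepsilon$.

Any homogeneous element of $A(X)$ is represented by $\eta x$ for some
$x\in\pi_nX$ with $\eta^2x=0$. Such an $x$ extends to a map $\Sigma^nT\to X$, so
the element comes from the generator of $A(\Sigma^nT)$. Hence $A(X)$ is stable
under $u^{\pm2}$, and is a vector space over the graded field $\F_2[u^{\pm2}]$.

Choose a homogeneous basis of $A(X)$, and realize it by a map to $X$ from a
coproduct of suspensions of $T$. Choose a homogeneous basis $\{\eta^2x_i\}$ of
$\eta V(X)$ over $\F_2[\beta^{\pm1}]$, and use the $x_i$ to define a map to $X$
from a free module. Add enough suspensions of $K$ to obtain a map $P\to X$ for
which $\Phi P\to\Phi X$ is onto. By the computations above, $P\to X$ induces
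isomorphisms on $A$ and on $\eta V$. The filtration
$0\subset\eta V\subset\ker(\eta|_V)\subset V$ has quotients $\eta V$, $A$ and
$\eta V$. So the map is an isomorphism on $V$, and hence on $h$ by~\eqref{eq-h}.

Let $Q$ be the fiber. The sequence $0\to\Phi Q\to\Phi P\to\Phi X\to0$ is exact,
so $h(Q)=0$. Each homogeneous piece of $\Phi Q$ is a submodule of a free
$\Lambda$-module, and so is free.
\end{proof}

For a $KO$-module $Y$, let $G(Y)\subset\Phi Y$ be the submodule consisting of the
ghosts $\Sigma^nK\to Y$. A ghost vanishes on $c$, so $G(Y)$ is killed by
$\partial=cr$.

\begin{lemma}\label{lem-realize}
Let $P$ be a coproduct of suspensions of $KO$, $T$ and $K$. Let
$\mu\colon\Phi P\to G(Y)$ be a $\Gamma$-linear map that annihilates every
$\Sigma^nK\to P$ factoring through a free module. Then $\mu=\Phi\chi$ for some
$\chi\colon P\to Y$.
\end{lemma}

\begin{proof}
We can treat one summand at a time, and ignore its suspension. If $P=KO$, then
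$\mu=0$. If $P=K$, take $\chi=\mu(1)$. If $P=T$, then~\eqref{eq-PhiT} gives
$\mu=\bar\mu\circ\Phi q$ for some $\bar\mu\colon\Phi(\Sigma^3KO)\to G(Y)$. The
source of $\bar\mu$ is generated by $\Sigma r$. The ghost
$\bar\mu(\Sigma r)\colon\Sigma K\to Y$ vanishes on $\Sigma c$, so it equals
$y\circ\Sigma r$ for some $y\colon\Sigma^3KO\to Y$. Thus $\bar\mu=\Phi y$, and we
take $\chi=yq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-KO}]
Let $g=g_3g_2g_1\colon X\to\Sigma Y$ be a composite of three ghosts. We show that
$g=0$.

Choose a triangle as in Proposition~\ref{prop-res}. By~\eqref{eq-K}
and~\eqref{eq-T}, Lemma~\ref{lem-basic}(2) applies to $P$. It gives a triangle
$F\to P\xrightarrow{j}\bar P\to\Sigma F$ with $F$ free, $j$ a ghost, and
$\pdim\bar P\leq1$. Let $i\colon X\to\bar X$ be the cofiber of $F\to P\to X$. The
octahedral axiom gives an exact triangle
\[
Q\xrightarrow{jf}\bar P\to\bar X\xrightarrow{\bar\delta}\Sigma Q
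\qquad\text{with}\qquad\bar\delta i=\delta .
\]
The ghost $g_1$ vanishes on $F$, so $g_1=\bar g_1i$ for some map $\bar g_1$. Put
$\bar g=g_3g_2\bar g_1$. Then $\bar g$ annihilates every map into $\bar X$ from a
module of projective dimension at most $1$. In particular it vanishes on
$\bar P$, so $\bar g=\Sigma\varphi\circ\bar\delta$ for some
$\varphi\colon Q\to Y$. Hence $g=\Sigma\varphi\circ\delta$, and it suffices to
show that $\varphi$ factors through $f$.

Suppose that $\pdim W\leq1$ and that $a\colon W\to Q$ satisfies $jfa=0$. Then
$\Sigma a$ lifts along $\bar\delta$, and $\bar g$ annihilates the lift, so
$\varphi a=0$. We use this twice. If $W$ is free, the condition $jfa=0$ always
holds, because $j$ is a ghost. So $\varphi$ is a ghost, and $\Phi\varphi$ takes
values in $G(Y)$. Taking $W$ to be a suspension of $K$, we find that
$\Phi\varphi$ vanishes on the kernel of $\Phi(jf)$.

Let $U$ be the image of $\Phi j$. Since $j$ is a ghost, $U\subset G(\bar P)$.
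Thus $U$ and $G(Y)$ are both vector spaces over the graded field
$\Gamma/(\partial)=\F_2[u^{\pm1}]$. By the last paragraph, $\Phi\varphi$ defines a
linear map to $G(Y)$ from the image of $\Phi(jf)$, which is a subspace of $U$.
Extend it to a linear map $\lambda\colon U\to G(Y)$, and let
$\mu=\lambda\circ\Phi j$. Then $\mu\circ\Phi f=\Phi\varphi$. Since $j$ is a
ghost, $\mu$ satisfies the hypothesis of Lemma~\ref{lem-realize}, so
$\mu=\Phi\chi$ for some $\chi\colon P\to Y$. Now $\Phi(\chi f)=\Phi\varphi$, and
Lemma~\ref{lem-proj} gives $\chi f=\varphi$. This proves $\gldim KO\leq2$.

The lower bound $\gldim KO\geq2$ at the prime $2$ is in the published version
of~\cite{HL}. Here is a short proof of the form we need. Let $K/2$ be the
cofiber of $2$ on $K$. It is compact, and its boundary map
$d\colon K/2\to\Sigma K$ is a ghost. Choose an extension
$\bar\partial\colon K/2\to\Sigma^2K/2$ of $\partial$ to a map of triangles. On
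homotopy, $\partial$ sends $u^{2n}$ to $0$ and $u^{2n+1}$ to $2u^{2n}$, so
$\bar\partial$ is a ghost. The composite $\Sigma^2d\circ\bar\partial$ equals
$\Sigma\partial\circ d$. If it were zero, $\partial$ would lie in $2\Gamma$,
contrary to Lemma~\ref{lem-Gamma}. Thus $\ghdim KO\geq2$.
\end{proof}

\section{Connective $S$-algebras}\label{sec-conn}

In this section we bound the global dimension of a connective $S$-algebra $E$ in
terms of its Eilenberg--MacLane modules.

A module is \textbf{$n$-connective} if its homotopy vanishes in degrees less than
$n$. We use the standard $t$-structure on
$E$-modules~\cite[Section~7.1.1]{lurie}. Its heart consists of the modules $HM$,
where $M$ is a right $\pi_0E$-module. We say that a projective module is
\textbf{generated in degrees $[a,b]$} if it is a retract of a coproduct of
modules $\Sigma^iE$ with $a\leq i\leq b$. Such a module is $a$-connective, and it
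has no nonzero map to a $(b+1)$-connective module.

\begin{theorem}\label{thm-layers}
Let $E$ be a connective $S$-algebra. Let $\ell\geq1$ and
$0\leq b_0\leq b_1\leq\dots\leq b_N$ be integers. Assume the following for all
right $\pi_0E$-modules $M$ and $M'$.
\begin{enumerate}
\item $[HM,\Sigma^iHM']=0$ for $2\leq i\leq\ell$.
\item There are exact triangles
\[
P^s\to Y^s\to Y^{s+1}\to\Sigma P^s\qquad(0\leq s\leq N)
\]
in which $Y^0=HM$, $Y^{N+1}=0$, and $P^s$ is projective and generated in degrees
$[b_s,b_s+\ell]$.
\end{enumerate}
Then $\rgldim E\leq N$.
\end{theorem}

Condition~(1) is empty when $\ell=1$. No finiteness or boundedness is required of
the modules in the proof.

\begin{proof}
Fix an $E$-module $X$. For each $n\in\Z$, choose triangles as in~(2) for
$M=\pi_nX$, and denote their $n$-fold suspensions by
$P^s_n\to Y^s_n\to Y^{s+1}_n$. The module $Y^s_n$ is built from the $P^t_n$ with
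$t\geq s$, so it is $(n+b_s)$-connective.

We work in the stable $\infty$-category of $\Z$-indexed towers of $E$-modules
\[
A=(\cdots\to A_{n+1}\to A_n\to A_{n-1}\to\cdots).
\]
For $m\geq n$ we write $A_n/A_m$ for the cofiber of $A_m\to A_n$. We shall
construct towers $A^0\to A^1\to\dots\to A^{N+1}$ such that, for all $s$ and $n$,
\begin{enumerate}
\item[(a)] $A^s_n$ is $n$-connective;
\item[(b)] $A^s_n/A^s_{n+1}\cong Y^s_n$;
\item[(c)] the map $A^s_n/A^s_{n+\ell}\to A^s_n/A^s_{n+1}$ has a section in
$\cat{D}(E)$.
\end{enumerate}

Let $A^0$ be the Whitehead tower, $A^0_n=\tau_{\geq n}X$. Properties~(a) and~(b)
are clear. The obstruction to~(c) is a map from $\Sigma^nH\pi_nX$ to
$\Sigma(A^0_{n+1}/A^0_{n+\ell})$. The target has homotopy only in degrees
$n+2,\dots,n+\ell$, so the obstruction vanishes by~(1).

Suppose that $A=A^s$ has been constructed, where $s\leq N$. Let
$\sigma_n\colon Y^s_n\to A_n/A_{n+\ell}$ be the section in~(c). By~(b), $A_n/A_m$
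is $(n+b_s)$-connective for all $m\geq n$. Taking $m$ large and using~(a), we see
that $A_n$ is $(n+b_s)$-connective. In the composite
\[
P^s_n\to Y^s_n\xrightarrow{\sigma_n}A_n/A_{n+\ell}\to\Sigma A_{n+\ell},
\]
the target is therefore $(n+b_s+\ell+1)$-connective, while the source is
generated in degrees at most $n+b_s+\ell$. So the composite is zero, and the map
$P^s_n\to A_n/A_{n+\ell}$ lifts to a map $a_n\colon P^s_n\to A_n$.

The left adjoint to evaluation at $n$ sends a module $P$ to the tower that is
constant at $P$ in positions $m\leq n$ and zero in positions $m>n$. Thus the
maps $a_n$ define a map of towers $L\to A$, where
\[
L_m=\bigvee_{n\geq m}P^s_n
\]
and the transition maps of $L$ are the inclusions. Let $A'=A^{s+1}$ be its
cofiber. Property~(a) holds for $A'$ because $L_m$ is $m$-connective. For~(b)
and~(c), consider the diagram of exact triangles
\[
\begin{array}{ccccc}
P^s_n&\longrightarrow&Y^s_n&\longrightarrow&Y^{s+1}_n\\
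\downarrow&&\phantom{\scriptstyle\sigma_n}\downarrow{\scriptstyle\sigma_n}&&
\downarrow\\
L_n/L_{n+\ell}&\longrightarrow&A_n/A_{n+\ell}&\longrightarrow&A'_n/A'_{n+\ell}\\
\downarrow&&\downarrow&&\downarrow\\
L_n/L_{n+1}&\longrightarrow&A_n/A_{n+1}&\longrightarrow&A'_n/A'_{n+1}.
\end{array}
\]
The upper left vertical map is the inclusion of a summand. The upper left square
commutes by the choice of $a_n$, and we complete it to a map of triangles. The
lower vertical maps are the projections. The composites in the first two columns
are isomorphisms, and hence so is the composite in the third. This proves~(b)
and~(c) for $A'$, and completes the induction.

Since $Y^{N+1}_n=0$, all transition maps of $A^{N+1}$ are equivalences. By~(a),
$A^{N+1}=0$. Now let $X^s=\colim_{n\to-\infty}A^s_n$. Then $X^0=X$ and
$X^{N+1}=0$, and the fiber of $X^s\to X^{s+1}$ is the projective module
$\bigvee_nP^s_n$. Lemma~\ref{lem-basic}(1) gives $\pdim X\leq N$.
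\end{proof}

When $\pi_0E$ is a subring of $\Q$, the case $\ell=1$ gives a bound that depends
on a single number.

\begin{corollary}\label{cor-two-thirds}
Let $E$ be a connective $S$-algebra for which $\Lambda=\pi_0E$ is a subring of
$\Q$. Suppose that $H\Lambda$ is a finite cell $E$-module with cells of dimension
at most $D$. Then
\[
\rgldim E\leq\lfloor 2D/3\rfloor+1 .
\]
\end{corollary}

\begin{proof}
Put $N=\lfloor2D/3\rfloor+1$ and $b_s=\lfloor3s/2\rfloor$. We verify condition~(2)
of Theorem~\ref{thm-layers} with $\ell=1$.

Starting from $Y^0=HM$, we construct $b_s$-connective modules $Y^s$ such that
$\pi_{b_s}Y^s$ is $\Lambda$-free when $s$ is odd. Given $Y^s$, choose a free
module $P^s$ on generators in degrees $b_s$ and $b_s+1$, and a map $P^s\to Y^s$
that is onto on homotopy in these two degrees. If $s$ is odd, choose it to be
bijective in degree $b_s$. The cofiber $Y^{s+1}$ is $(b_s+1)$-connective, and
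\[
\pi_{b_s+1}Y^{s+1}=\ker(\pi_{b_s}P^s\to\pi_{b_s}Y^s).
\]
If $s$ is even, this group is $\Lambda$-free and $b_{s+1}=b_s+1$. If $s$ is odd,
it is zero and $b_{s+1}=b_s+2$. So the induction continues.

A free resolution of $M$ exhibits $HM$ as the cofiber of a map between coproducts
of copies of $H\Lambda$. Thus $HM$ is built in finitely many steps from free
modules on generators of degree at most $D+1$. Since $3N\geq2D+1$, we have
$D+1<b_{N+1}$. The module $Y^N$ is built from $HM$ and the $\Sigma P^s$ with
$s<N$, whose generators have degree at most $b_{N-1}+2=b_{N+1}-1$. So $Y^N$ has
no nonzero map to a $b_{N+1}$-connective module. In particular $Y^N\to Y^{N+1}$
is zero, and $Y^N$ is a retract of $P^N$. Replacing $P^N$ by $Y^N$, and $Y^{N+1}$
by $0$, gives condition~(2).
\end{proof}

\section{Examples}\label{sec-ex}

We now apply Section~\ref{sec-conn} to $ko$ and $\tmf$, beginning with the source
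of the lower bounds.

Let $E$ be a connective commutative $S$-algebra with $\pi_0E\subset\Q$, let $p$ be
a prime that is not a unit in $\pi_0E$, and put $H=H\F_p$. Let $B^n=[H,\Sigma^nH]$
in $\cat{D}(E)$. The algebra $B^*$ is dual to $B_*=\pi_*(H\wedge_EH)$. Its ideal
$I$ of elements of positive degree consists of ghosts. So, as in the proof
of~\cite[Theorem~2.6]{HL},
\begin{equation}\label{eq-lower}
\text{if $H$ is compact and $I^n\neq0$, then $\ghdim E\geq n$.}
\end{equation}

At $p=2$, let $\cat{A}$ be the Steenrod algebra, and let $\cat{A}(n)$ be the
subalgebra generated by $\Sq^1,\dots,\Sq^{2^n}$. We have
$H^*ko=\cat{A}/\!/\cat{A}(1)$ by~\cite{stong}, and
$H^*\tmf=\cat{A}/\!/\cat{A}(2)$ by the theorem of Hopkins and Mahowald proved
in~\cite[Theorem~1.1]{mathew}. In both cases $\cat{A}_*$ is free over $H_*E$. The
equivalence
\[
H\wedge_EH\simeq H\wedge_{H\wedge E}(H\wedge H)
\]
then gives $B_*=\F_2\otimes_{H_*E}\cat{A}_*$. Thus $B^*=\cat{A}(1)$ for $ko$, and
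$B^*=\cat{A}(2)$ for $\tmf$.

\begin{theorem}\label{thm-ko}
Let $ko$ be connective real $K$-theory with coefficients in a subring
$\Lambda\subset\Q$ in which $2$ is not a unit. Then $\ghdim ko=\gldim ko=4$.
\end{theorem}

\begin{proof}
The connective form $ku\simeq ko\wedge C(\eta)$ of Wood's theorem shows that $ku$
is a $ko$-module with cells in dimensions $0$ and $2$. The module $H\Lambda$ is
the cofiber of $u\colon\Sigma^2ku\to ku$, so it has cells in dimensions $0$, $2$,
$3$ and $5$. Corollary~\ref{cor-two-thirds} with $D=5$ gives $\gldim ko\leq4$.

The lower bound is that of Hovey and Lockridge. The module $H\F_2$ is compact,
and $\Sq^2\Sq^1\Sq^2\Sq^1\neq0$ in $\cat{A}(1)$, so~\eqref{eq-lower} applies with
$n=4$.
\end{proof}

For $E=\tmf_{(p)}$, the homotopy groups of $E$ are finitely generated over
$\Z_{(p)}$. So $H\Z_{(p)}$ has a minimal cell structure, with one cell for each
element of a basis of $\pi_*(H\Z_{(p)}\wedge_EH)$. Since $H$ is the cofiber of $p$
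on $H\Z_{(p)}$, the generating function for these cells is the Poincar\'e series
of $B_*$ divided by $1+t$. In particular, $H\Z_{(p)}$ and $H$ are compact if $B_*$
is finite.

At $p=3$ we use the computation of Henriques and Hill~\cite[Section~2]{hill}. It
is stated for the $3$-completion of $\tmf$, which has the same $H\wedge_EH$ by the
equivalence above. It says that
\[
B_*=\F_3[\xi_1]/(\xi_1^3)\otimes E(\tau_0,\tau_1,a_2),
\qquad|\xi_1|=4,\quad|\tau_0|=1,\quad|\tau_1|=5,\quad|a_2|=9,
\]
as a Hopf algebra in which $\xi_1$ and $\tau_0$ are primitive and the reduced
coproducts of $\tau_1$ and $a_2$ are
\[
\xi_1\otimes\tau_0\qquad\text{and}\qquad
\xi_1\otimes\tau_1-\xi_1^2\otimes\tau_0 .
\]

\begin{theorem}\label{thm-tmf3}
We have $\ghdim\tmf_{(3)}=\gldim\tmf_{(3)}=8$.
\end{theorem}

\begin{proof}
Let $E=\tmf_{(3)}$. We first prove the lower bound. Let $\cat{P}$, $Q_0$, $Q_1$
and $Q_2$ be the primitives of $B^*$ dual to the indecomposables $\xi_1$,
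$\tau_0$, $\tau_1$ and $a_2$. Commutators of primitives are primitive, so the
coproduct formulas give $[\cat{P},Q_0]=\pm Q_1$ and $[\cat{P},Q_1]=\pm Q_2$. Thus
$Q_i\in I^{i+1}$, and $\cat{P}^2Q_0Q_1Q_2\in I^8$. This product of primitives
takes the value $\pm2$ on $\xi_1^2\tau_0\tau_1a_2$, so it is nonzero.
By~\eqref{eq-lower}, $\ghdim E\geq8$.

For the upper bound we apply Theorem~\ref{thm-layers} with $\ell=3$ and $N=8$.
The cells of $H\Z_{(3)}$ are counted by $(1+t^4+t^8)(1+t^5)(1+t^9)$, so their
dimensions are
\[
0,\ 4,\ 5,\ 8,\ 9,\ 13,\ 14,\ 17,\ 18,\ 22 .
\]
Filter $H\Z_{(3)}$ by its skeleta of dimensions $0,4,8,9,13,17,18,22$, and call
the successive quotients $G^0,\dots,G^7$. Only $G^2$ and $G^5$ have cells in more
than one dimension. Their attaching maps lie in $\pi_2E=0$, so every $G^s$ is
free. Passing to the quotients of $H\Z_{(3)}$ by these skeleta, we obtain exact
triangles
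\[
G^s\to C^s\xrightarrow{\rho}C^{s+1}\to\Sigma G^s
\]
with $C^0=H\Z_{(3)}$ and $C^8=0$. Extend the notation by $C^{-1}=C^0$, $C^9=0$ and
$G^{-1}=G^8=0$.

Given a $\Z_{(3)}$-module $M$, realize a free resolution of $M$ by a map
$\theta\colon F_1\to F_0$ of free $E$-modules on generators of degree $0$. For
$0\leq s\leq9$, let $Y^s$ be the cofiber of
\[
\theta\wedge\rho\colon F_1\wedge_EC^{s-1}\to F_0\wedge_EC^s .
\]
Then $Y^0=HM$ and $Y^9=0$, and the maps $\rho$ induce maps $Y^s\to Y^{s+1}$. The
fiber $P^s$ of $Y^s\to Y^{s+1}$ is the cofiber of the smash product of $\theta$
with the induced map of fibers $G^{s-1}\to G^s$. The latter map is zero, because
it factors through the fiber of the identity of $C^s$. Hence
\[
P^s\cong(F_0\wedge_EG^s)\vee\Sigma(F_1\wedge_EG^{s-1})
\]
is free. The degrees of the generators are as follows.
\[
\begin{array}{c|c|c|c|c|c|c|c|c|c}
s&0&1&2&3&4&5&6&7&8\\ \hline
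G^s&0&4&5,8&9&13&14,17&18&22&\\
P^s&0&1,4&5,8&6,9&10,13&14,17&15,18&19,22&23\\ \hline
b_s&0&1&5&6&10&14&15&19&23
\end{array}
\]
Thus $P^s$ is generated in degrees $[b_s,b_s+3]$, which is condition~(2). No $P^s$
has a generator in degree $2$ or $3$, so $[HM,\Sigma^iHM']=0$ for $i=2,3$. This is
condition~(1), and so $\gldim E\leq8$.
\end{proof}

\begin{theorem}\label{thm-tmf2}
We have $10\leq\ghdim\tmf_{(2)}\leq\gldim\tmf_{(2)}\leq15$.
\end{theorem}

\begin{proof}
The top degree of $B^*=\cat{A}(2)$ is $23$, so $H\Z_{(2)}$ is a finite cell module
with cells of dimension at most $22$. Corollary~\ref{cor-two-thirds} gives the
upper bound.

The Milnor primitives $Q_0=\Sq^1$, $Q_1=[\Sq^2,Q_0]$ and $Q_2=[\Sq^4,Q_1]$ lie in
$I$, $I^2$ and $I^3$ respectively. They generate a normal exterior Hopf subalgebra
of $\cat{A}(2)$, over which $\cat{A}(2)$ is free. The quotient is $\cat{A}(1)$ with
its degrees doubled, with $\Sq^2$ and $\Sq^4$ mapping to $\Sq^1$ and $\Sq^2$. The
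element $x=\Sq^4\Sq^2\Sq^4\Sq^2$ has nonzero image in this quotient, so it is part
of a basis of $\cat{A}(2)$ as a right module over the exterior algebra. Hence
$xQ_0Q_1Q_2$ is a nonzero element of $I^{10}$, and~\eqref{eq-lower} gives the
lower bound.
\end{proof}

For $ko$ and $\tmf_{(3)}$, the global dimension turned out to be the largest $n$
with $I^n\neq0$. This suggests that $\gldim\tmf_{(2)}=10$, but we have not proved
it. Theorem~\ref{thm-layers} alone cannot do so. Since $\pi_1\tmf_{(2)}\neq0$,
condition~(1) forces $\ell=1$, and eleven layers of that width cannot contain the
cells of $H\F_2$, which occur in all $24$ dimensions from $0$ to $23$.

\begin{thebibliography}{EKMM97}

\bibitem[Bou90]{bousfield}
A.~K. Bousfield, \emph{A classification of $K$-local spectra}, J. Pure Appl.
Algebra \textbf{66} (1990), 121--163.

\bibitem[Bro82]{brown}
K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics, vol.~87,
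Springer, 1982.

\bibitem[Chr98]{christensen}
J.~D. Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and
skeleta}, Adv. Math. \textbf{136} (1998), 284--339.

\bibitem[EKMM97]{EKMM}
A.~D. Elmendorf, I.~Kriz, M.~A. Mandell, and J.~P. May, \emph{Rings, modules, and
algebras in stable homotopy theory}, Mathematical Surveys and Monographs, vol.~47,
Amer. Math. Soc., 1997.

\bibitem[Hil07]{hill}
M.~A. Hill, \emph{The $3$-local $\tmf$-homology of $B\Sigma_3$}, Proc. Amer. Math.
Soc. \textbf{135} (2007), 4075--4086; arXiv:math/0511649.

\bibitem[HL13]{HL}
M.~Hovey and K.~Lockridge, \emph{Homological dimensions of ring spectra}, Homology
Homotopy Appl. \textbf{15} (2013), no.~2, 53--71; 2010 version, arXiv:1001.0902.

\bibitem[Lur17]{lurie}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mat16]{mathew}
A.~Mathew, \emph{The homology of $\tmf$}, Homology Homotopy Appl. \textbf{18}
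(2016), no.~2, 1--29; arXiv:1305.6100.

\bibitem[Rog08]{rognes}
J.~Rognes, \emph{Galois extensions of structured ring spectra. Stably dualizable
groups}, Mem. Amer. Math. Soc. \textbf{192} (2008), no.~898.

\bibitem[Sto63]{stong}
R.~E. Stong, \emph{Determination of $H^*(BO(k,\dots,\infty),Z_2)$ and
$H^*(BU(k,\dots,\infty),Z_2)$}, Trans. Amer. Math. Soc. \textbf{107} (1963),
526--544.

\bibitem[Wol98]{wolbert}
J.~J. Wolbert, \emph{Classifying modules over $K$-theory spectra}, J. Pure Appl.
Algebra \textbf{124} (1998), 289--323.

\end{thebibliography}

\end{document}
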